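\documentclass[10pt]{amsart}
\usepackage{amssymb,mathtools}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\seq}[1]{\langle #1\rangle}
\newcommand{\Cd}{\mathcal C}
\newcommand{\K}{\mathcal K}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Sharp Borg--Levinson theorems]{Sharp Borg--Levinson theorems for magnetic Schr\"odinger operators on an arbitrary Riemannian manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35R30, 35J10, Secondary 58J50.}
\keywords{Borg--Levinson theorem, incomplete spectral data, magnetic Schr\"odinger operator, Gel'fand--Levitan formula.}

\begin{abstract}
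We determine how much of the Dirichlet boundary spectral data of a magnetic Schr\"odinger operator is needed to recover it on a compact manifold of dimension $n\ge2$. No geometric assumption is made, and the eigenfunctions are observed on an arbitrary open piece of the boundary. We prove that the manifold, the metric, the magnetic potential and the electric potential are determined, up to the natural gauge, when $o(N^{1-1/n})$ of the first $N$ data are lost. This fails for $\eps N^{1-1/n}$, for every $\eps>0$. The proof rests on a multidimensional Gel'fand--Levitan formula. We also characterize the rates at which asymptotic knowledge of the data gives uniqueness on all manifolds.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Statement of the problem}
Let $(M,g)$ be a smooth, compact, connected Riemannian manifold of dimension $n\ge2$ with nonempty boundary. Given a smooth real $1$-form $A$ and a smooth real function $q$, consider the Dirichlet realization of
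\[
H=(d+iA)^*(d+iA)+q .
\]
Let $\lambda_1\le\lambda_2\le\dots$ be its eigenvalues and $(\phi_k)$ a corresponding orthonormal basis of eigenfunctions. For a nonempty open set $\Gamma\subset\p M$, put $\psi_k=\p_\nu\phi_k|_\Gamma$. The pairs $(\lambda_k,\psi_k)$ are the boundary spectral data of $H$ on $\Gamma$.

In dimension one, none of these pairs can be spared in the recovery of the operator. In higher dimension they are redundant, and we want to measure this redundancy. How many pairs may be lost, or how large may the errors on them be, if $(M,g,A,q)$ is still to be determined?

\subsection{Obstruction to uniqueness}
We compare two operators $H_\ell$, $\ell=1,2$, associated with $(M_\ell,g_\ell,A_\ell,q_\ell)$. The set $\Gamma$ is identified, as a smooth manifold only, with an open subset of each boundary. We call $H_1$ and $H_2$ \emph{equivalent} if there are an isometry $\Phi:M_1\to M_2$ and a smooth function $\alpha$ of modulus one on $M_1$ such that
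\[
\Phi|_\Gamma=\mathrm{id},\qquad \alpha|_\Gamma=1,\qquad A_1=\Phi^*A_2+i\alpha^{-1}d\alpha,\qquad q_1=q_2\circ\Phi .
\]
The unitary map $u\mapsto\alpha\,(u\circ\Phi)$ then intertwines the two operators and preserves the data. Equivalence is therefore the strongest possible conclusion. It includes the magnetic field and all the holonomies of $A$.

\subsection{Known results}
The one-dimensional theory is due to Borg \cite{Bo}, Levinson \cite{Le2}, and Gel'fand and Levitan \cite{GL}. In a Euclidean domain, complete data determine $q$ by the work of Nachman, Sylvester and Uhlmann \cite{NSU} and Novikov \cite{No}. On manifolds, complete data are treated by the boundary control method of Belishev and Kurylev \cite{Bel,BK}, combined with Tataru's theorem \cite{Ta}; see \cite{KKL}.

Isozaki \cite{Is} discovered that finitely many pairs can be dropped in the Euclidean case. Katchalov and Kurylev \cite{KK} proved the same on general manifolds, and theirs is the closest result to our main theorem. Certain thin infinite sequences of omissions in Euclidean domains were allowed by Dubrovskii and Smirnova \cite{DS}. Feizmohammadi and Krupchyk \cite{FK} allow infinitely many omissions, and unnormalized eigenfunctions, in the recovery of a potential on a known closed manifold. They observe on an interior set subject to geometric conditions. When infinitely many data are missing for both operators, they require the missing frequencies of one of them to be uniformly discrete and of density zero.

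Isozaki also suggested that asymptotic knowledge of the data should suffice. This was carried out, with polynomial rates, in \cite{CS,KKS,Ki} for the Euclidean metric. Bellassoued, Choulli, Dos Santos Ferreira, Kian and Stefanov \cite{BCDKS} did it for magnetic operators on a known simple manifold with $\Gamma=\p M$. Their proof inverts the geodesic ray transform, which is not injective in general. For recent results with unbounded coefficients, see \cite{CT,MM}.

\subsection{Preliminaries}
Adding one constant to both potentials, we assume $q_\ell\ge1$ in the uniqueness proofs, and we set $z_{\ell,k}=\sqrt{\lambda_{\ell,k}}$. Weyl's law and elliptic regularity give
\begin{equation}\label{weyl}
C^{-1}k^{1/n}\le z_{\ell,k}\le Ck^{1/n},\qquad \|\phi_{\ell,k}\|_{C^N}\le C_Nz_{\ell,k}^{N+n}.
\end{equation}
We use these bounds without comment. The $L^2$ product $\seq{\cdot,\cdot}$ is linear in its first argument, and in coordinates it refers to Lebesgue measure. We write $\hat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$ and $\seq z=1+|z|$. For semiclassical wave front sets we refer to \cite{Zw}.

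\subsection{Main results}

\begin{theorem}\label{t1}
Let $K_1,K_2\subset\mathbb N$ satisfy
\begin{equation}\label{hyp}
\liminf_{N\to\infty}\frac{\#\big((K_1\cup K_2)\cap[1,N]\big)}{N^{1-1/n}}=0 .
\end{equation}
Assume that there is a bijection $\iota:\mathbb N\setminus K_1\to\mathbb N\setminus K_2$ such that
\[
\lambda_{1,k}=\lambda_{2,\iota(k)}\quad\text{and}\quad\psi_{1,k}=\psi_{2,\iota(k)}\ \text{ on }\Gamma,\qquad k\notin K_1 .
\]
Then $H_1$ and $H_2$ are equivalent.
\end{theorem}

Thus two inequivalent operators differ in at least $cN^{1-1/n}$ of their first $N$ data, for some $c>0$ and all large $N$. Nothing is assumed about convexity, conjugate points, trapping, the topology or the boundary values of the coefficients. The threshold is optimal, even for a known flat metric and observation on the whole boundary.

\begin{theorem}\label{t2}
Let $n\ge2$ and $\eps>0$. There are a flat cylinder $M$ of dimension $n$, smooth potentials $q_1\ne q_2$ and a set $K\subset\mathbb N$ with
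\[
\lim_{N\to\infty}N^{-(1-1/n)}\,\#(K\cap[1,N])<\eps ,
\]
such that the operators $-\Delta+q_\ell$ have the same eigenvalues and, for suitable eigenbases, $\psi_{1,k}=\psi_{2,k}$ on $\p M$ for all $k\notin K$.
\end{theorem}

These operators are inequivalent, since an isometry of $M$ fixing an open piece of $\p M$ pointwise is the identity. Our last result, whose proof is much shorter, concerns asymptotic data.

\begin{theorem}\label{t3}
Let $\omega$ be increasing and concave on $[0,\infty)$, with $\omega(0)=0$ and $\omega(t)\ge\sqrt t$ for large $t$. Consider the condition
\begin{equation}\label{rate}
|\lambda_{1,k}-\lambda_{2,k}|+\|\psi_{1,k}-\psi_{2,k}\|_{L^2(\Gamma)}\le Ce^{-\omega(k^{1/n})},\qquad k\ge1 .
\end{equation}
\begin{enumerate}
\item If $\int_1^\infty\omega(t)t^{-2}dt=\infty$, then \eqref{rate} implies that $H_1$ and $H_2$ are equivalent.
\item If the integral is finite, then in every dimension $n\ge2$ there are $(M,g)$ and smooth $q_1\neq q_2$ such that the operators $-\Delta_g+q_\ell$ satisfy \eqref{rate} with $\Gamma=\p M$, for suitable eigenbases.
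\end{enumerate}
\end{theorem}

In particular, the uniqueness theorem of \cite{BCDKS} becomes false if its geometric hypothesis is simply removed. Unlike that paper, we assume smooth coefficients and prove no stability estimate. We also do not combine the relaxations of Theorems \ref{t1} and \ref{t3}.

The proof of Theorem \ref{t1} is modelled on an identity from \cite{GL}. For two Sturm--Liouville operators with spectral measures $\rho_\ell$ and regular solutions $w_\ell$, one has, with a suitable summation,
\[
\int w_1(T,\lambda)w_2(T,\lambda)\,d(\rho_2-\rho_1)(\lambda)=\frac12\int_0^T(q_1-q_2)\,dr .
\]
We prove a version in which both sides are quadratic forms in a function of frequency $O(R)$ on a hypersurface. Up to small errors, the rank of the left side is controlled by the number of missing eigenvalues below $CR^2$. The right side is a differential operator, so its rank is at least $cR^{n-1}$ unless it vanishes.

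The difficulty is that the analogue of $w_\ell$ solves an ill-posed Cauchy problem, and yet it has to be entire in the frequency and of the exact exponential type. We obtain it from a Carleman-type estimate whose multiplier is independent of the frequency (Lemma \ref{L.inv}).

Several other ideas are borrowed. The passage from waves to an elliptic equation by a Gaussian transform is Robbiano's \cite{Ro}. The continuation of local isometries is in the spirit of \cite{LU}. Theorem \ref{t2} uses a classical isospectral deformation \cite{PT}, and the second part of Theorem \ref{t3} uses a reflection as in \cite{FuK,GH}. Ingham-type conditions appear for fixed-frequency Dirichlet-to-Neumann maps in \cite{DEHKN}.

\subsection{Outline}
Section 2 recalls three classical tools. Section 3 draws the first consequences of \eqref{hyp}. The representation formula is established in Section 4, and Theorem \ref{t1} is proved in Section 5. Section 6 contains the proofs of Theorems \ref{t2} and \ref{t3}.

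\section{A short review of some classical tools}

\subsection{Oscillating test functions}
Let $U,V\subset\R^{n-1}$ be balls. Fix a cube $Q\Subset U$ and $\chi_U\in C_c^\infty(U)$ equal to $1$ on $Q$. Let $E_R=E_R(U,V)$ be the space of products of $\chi_U$ with trigonometric polynomials that have $Q$ as a period cell and frequencies in $RV$. For large $R$,
\[
\dim E_R\ge cR^{n-1}.
\]
The $L^2$ norm on $E_R$ is comparable to the $\ell^2$ norm of the coefficients. Hence, uniformly for unit vectors $a\in E_R$, we have $\hat a(\xi)=O((R+|\xi|)^{-\infty})$ when $\xi/R$ stays at a positive distance from $V$.

Let $B$ be a classical pseudodifferential operator of order $s$ whose principal symbol does not vanish at $(y_1,\xi_1)$, where $\xi_1\ne0$. If $U$ and $V$ are small balls centered at $y_1$ and $\xi_1$, G\aa rding's inequality gives, for large $R$,
\begin{equation}\label{gard}
|\seq{Ba,a}|\ge cR^s\|a\|^2,\qquad a\in E_R .
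\end{equation}

\subsection{The elliptic Cauchy problem}
Let $\mathcal P$ be a second order elliptic operator, with smooth coefficients and real principal part, near the origin of $\R^n_X\times\R_{X_0}$. Consider the lens
\[
Z=\{0\le X_0\le3\eta-b|X-X'|^2\}.
\]

\begin{lemma}\label{L.hol}
There is $\theta\in(0,1)$, depending only on $n$, with the following property. For every $b>0$ and all sufficiently small $\eta$ and $|X'|$, smooth solutions of $\mathcal Pu=0$ in $Z$ satisfy
\[
\sup_{0\le X_0\le\eta}|u(X',X_0)|\le C_{b,\eta}\|u\|_{C^1(Z)}^{1-\theta}\sup_{Z\cap\{X_0=0\}}(|u|+|\nabla u|)^\theta .
\]
\end{lemma}

\begin{proof}
Put $\varrho=X_0+b|X-X'|^2$ and $\varphi=e^{-C_b\varrho}$ with $C_b$ large. The Carleman estimate with boundary terms of \cite{LR} states that
\[
s^3\|e^{s\varphi}v\|^2\le C\|e^{s\varphi}\mathcal Pv\|^2+Cs^3\int_{X_0=0}e^{2s\varphi}(|v|^2+|\nabla v|^2)
\]
for large $s$ and for $v$ smooth on $\{X_0\ge0\}$ and supported near the origin. Apply it to $u$ times a cutoff that equals $1$ for $\varrho\le5\eta/2$ and $0$ for $\varrho\ge3\eta$, and optimize in $s$. This gives the stated bound for the $L^2$ norm of $u$ on $Z\cap\{\varrho\le3\eta/2\}$, with an exponent that tends to $2/5$ as $\eta\to0$. The exponent $1/3$ is therefore admissible. Interpolation with the $C^1$ norm gives the lemma with $\theta=2/(3n+9)$.
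\end{proof}

\subsection{A weighted resolvent estimate}

\begin{lemma}\label{L.ag}
Let $u\in H^1_0(M)$ and $(H+\zeta^2)u=F\in L^2(M)$. If $\varphi$ is Lipschitz and $|d\varphi|\le\re\zeta-\delta$ with $\delta>0$, then
\[
\|e^\varphi(d+iA)u\|^2+|\zeta|^2\|e^\varphi u\|^2\le\delta^{-2}\|e^\varphi F\|^2 .
\]
\end{lemma}

\begin{proof}
Call the left side $\mathcal E$. Since $q\ge0$, integration by parts gives
\[
\re\big(\bar\zeta\seq{F,e^{2\varphi}u}\big)\ge\mathcal E\re\zeta-2|\zeta|\,\|d\varphi\|_\infty\|e^\varphi(d+iA)u\|\,\|e^\varphi u\|\ge\delta\mathcal E .
\]
The first expression is at most $\|e^\varphi F\|\mathcal E^{1/2}$.
\end{proof}

\section{Asymptotic spectral analysis}

The hypotheses of Theorem \ref{t1} are in force until the end of Section 5. We call an eigenpair of $H_\ell$ \emph{missing} if its index is in $K_\ell$, and \emph{common} otherwise. We relabel so that corresponding common pairs carry the same index. Let $\mathsf N(\mu)$ count the missing pairs of both operators with $z_{\ell,k}\le\mu$. By \eqref{weyl} and \eqref{hyp}, for any $C>0$ and any balls $U,V$,
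\begin{equation}\label{count}
\mathsf N(CR)<\dim E_R(U,V)\quad\text{for some arbitrarily large values of }R .
\end{equation}

\subsection{The local setting}
Let $S$ be a small piece of hypersurface, embedded in both manifolds, with coordinates $y$ centered at one of its points. One side of $S$ is called the \emph{far side}. We treat two cases together.
\begin{itemize}
\item[(B)] $S\subset\Gamma$, and the far side is the interior.
\item[(I)] $S$ is interior to both manifolds. On the other side of $S$, closed one-sided neighborhoods are identified by an isometry fixing $S$. Under this identification $A_1=A_2$, $q_1=q_2$, and $\phi_{1,k}=\phi_{2,k}$ for all common $k$.
\end{itemize}
Let $\Cd u=(u,(\p_\nu+iA_\ell(\nu))u)|_S$, with $\nu$ pointing away from the far side. In both cases $\Cd\phi_{1,k}=\Cd\phi_{2,k}$ for common $k$. For Schwartz functions $F:\R\to L^2(S)^2$, define
\[
\K_\ell F(t)=\sum_k\Big(\int\cos\big((t-t')z_{\ell,k}\big)\seq{F(t'),\Cd\phi_{\ell,k}}\,dt'\Big)\Cd\phi_{\ell,k}.
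\]
Let $g^S_\ell$ be the induced metrics on $S$, and let $(z,\xi)$ be dual to $(t,y)$.

\begin{lemma}\label{L.smooth}
After shrinking $S$, we have $g_1^S=g_2^S$, and there is an interval $I=(-t_0,t_0)$ with the following property. Let $\Psi$ be a classical pseudodifferential operator with kernel compactly supported in $(I\times S)^2$ and microsupport in the cone $\{|\xi|_{g^S_\ell}<|z|/2,\ \ell=1,2\}$. Then $(\K_1-\K_2)\Psi$ is smoothing on $I\times S$.
\end{lemma}

\begin{proof}
We first note that $\K_\ell\Psi$ is a matrix of classical pseudodifferential operators if $S$ and $t_0$ are small. Indeed, $\K_\ell F=\p_t\Cd(u^+-u^-)$, where $u^\pm$ are the forward and backward solutions of $(\p_t^2+H_\ell)u=\Cd^*F$. This equation prescribes the Dirichlet value of $u$ in case (B), and the jumps of its Cauchy data across $S$ in case (I). In the given cone the rays leave $S$ transversally and do not return to it during $I$. Thus $u^\pm$ are given by geometric optics modulo smooth functions.

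In this region the local forward and backward Dirichlet-to-Neumann maps of either side are classical pseudodifferential operators, with principal symbols $\pm iz(1-|\xi|^2/z^2)^{1/2}$; see \cite{SY}. In case (I), the jump conditions are solved by inverting the sum of the maps of the two sides, which is elliptic. This proves the assertion.

Suppose that the full symbol of some entry $B$ of $\K_1-\K_2$ does not vanish in the cone. Let its leading term have order $s$ and be nonzero at $(t_1,y_1;\pm1,\xi_1)$. Take $F=\rho(t)e^{\pm iRt}a(y)$, where $\rho\ne0$ is a cutoff supported close to $t_1$, and $a$ is a unit vector of $E_R(U,V)$ for small balls around $y_1$ and $\xi_1$. As in \eqref{gard}, $|\seq{BF,F}|\ge cR^s$.

By \eqref{count}, we can choose $R$ large and $a$ orthogonal to the relevant component of $\Cd\phi_{\ell,k}$ for all missing pairs with $z_{\ell,k}\le2R$. The common pairs cancel in $\K_1-\K_2$. Each remaining term contains a factor $\hat\rho(\pm z_{\ell,k}\pm R)=O(z_{\ell,k}^{-\infty})$. Hence $\seq{BF,F}=O(R^{-\infty})$, a contradiction.

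In case (B), the only nonzero entry of $\K_\ell$ has principal symbol
\[
2|z|\big(z^2-|\xi|^2_{g^S_\ell}\big)^{1/2}(\det g_\ell^S)^{-1/2},
\]
so $g_1^S=g_2^S$. In case (I) this equality is part of the hypothesis.
\end{proof}

\subsection{The common eigenfunctions separate hypersurfaces}

\begin{lemma}\label{L.sep}
Let $S'$ be a piece of hypersurface in the interior of $M_\ell$, let $\Xi$ be an embedding of $S'$ into that interior, and let $\alpha\in C^\infty(S')$. If $\phi_{\ell,k}=\alpha\,(\phi_{\ell,k}\circ\Xi)$ on $S'$ for all common $k$, then $\Xi$ is the inclusion and $\alpha=1$. In particular, the common eigenfunctions do not all vanish on $S'$.
\end{lemma}

\begin{proof}
Suppose not. After shrinking $S'$, either $S'$ and $\Xi(S')$ have disjoint closures, or all common eigenfunctions vanish on $S'$. In the second case, replace $\alpha$ by $0$. Choose coordinates $(y,x_n)$ with $S'=\{x_n=0\}$. For a unit vector $a\in E_R(U,V)$, with $0\notin\overline V$, put
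\[
v(u)=\int\big(u-\alpha\,(u\circ\Xi)\big)\bar a\,dy,\qquad\|v\|_{-s}^2=\sum_kz_{\ell,k}^{-2s}|v(\phi_{\ell,k})|^2 .
\]
The trace theorem gives $\|v\|_{-1}\le C\|a\|_{H^{-1/2}}\le CR^{-1/2}$. Testing on $u=a(y)\rho(Rx_n)$, with $\rho\in C_c^\infty(\R)$ and $\rho(0)=1$, gives $\|v\|_{-2}\ge cR^{-3/2}$.

For any $C'$, however, \eqref{count} provides $R$ and $a$ such that $v(\phi_{\ell,k})=0$ whenever $z_{\ell,k}\le C'R$. Then $\|v\|_{-2}\le(C'R)^{-1}\|v\|_{-1}$, which is impossible for large $C'$.
\end{proof}

\section{A Gel'fand--Levitan representation formula}

\subsection{Focusing coordinates}
We work in case (B) or (I). In case (B), extend each $(g_\ell,A_\ell,q_\ell)$ smoothly across $S$. Choose $y$ so that the induced metric is Euclidean at $y=0$, and put $\gamma(y)=-b_0|y|^2$ with $b_0>0$. In each manifold, solve
\[
|dr|_{g_\ell}=1,\qquad r|_S=\gamma
\]
near the origin, with $r$ increasing toward the far side. Extend $y$ as a constant along the integral curves of $\nabla r$. In the coordinates $(r,y)$ we have $g_\ell=dr^2+g^\top_\ell(r,y)$, and the far side is $\{r>\gamma(y)\}$.

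At the origin, the tangential Hessian of $r$ is $-2b_0\mathrm{Id}$ plus a term independent of $b_0$. We fix $b_0$ so large that $\p_rg_\ell^\top$ is negative definite there for $\ell=1,2$.

Let $\p_r\vartheta_\ell=A_\ell(\p_r)$ and $\vartheta_\ell|_S=0$. In these coordinates we always represent a function $u$ on $M_\ell$ by $(\det g_\ell^\top)^{1/4}e^{i\vartheta_\ell}u$. The scalar product becomes that of $L^2(dr\,dy)$, and $H_\ell$ becomes
\[
P_\ell=-\p_r^2+L_\ell(r),
\]
where $L_\ell(r)$ is a symmetric second order differential operator in $y$. Its derivative $\dot L_\ell$ with respect to $r$ has a positive definite principal symbol near the origin. Let $D=\{|r|<r_0,\ |y|<r_0\}$. For small $r_0$, the metrics are within one percent of the Euclidean metric on $D$, and Poincar\'e's inequality in $y$ gives
\begin{equation}\label{conv}
\seq{\dot L_\ell\varphi,\varphi}\ge\|\varphi\|^2,\qquad\varphi\in H_0^2(D).
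\end{equation}

Let $\eps>0$ be small, in particular compared with $r_0$ and $t_0$, and such that
\[
\eta:=(1+9b_0)\eps^2\le\eps/4 .
\]
Fix $T$ with $0<|T|<\eps^2$, and set
\[
\Omega=\{\gamma(y)<r<T,\ |y|<3\eps\},\qquad\tau=T-r .
\]
On $\Omega$ we have $0<\tau\le T-\gamma(y)\le\eta$. Fix balls $U,V$ with $\overline U\subset\{|y|<\eps,\ \gamma(y)<T\}$ and $V\subset\{|\xi|<1\}$.

From now on $a$ is a unit vector of $E_R(U,V)$, $R$ is large, and all estimates are uniform in $a$. A quantity depending on $z\in\mathbb C$ is \emph{negligible} if it is bounded by $C_NR^{-N}\seq z^C$ for every $N$, with $C$ independent of $N$.

\subsection{Solving the Cauchy problem}
We drop the index $\ell$ in this subsection. Put
\[
\Lambda=C_0R,\qquad\kappa=\sqrt{\Lambda^2-z^2},\quad\re\kappa\ge0,
\]
where $C_0\ge40$ is chosen below. We have $\re\kappa\le\Lambda+|\im z|$, and $\re\kappa=0$ for real $z$ with $|z|\ge\Lambda$.

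We look for an approximate solution of $(P-z^2)w=0$, entire in $z$, with Cauchy data $(0,-a)$ at $r=T$. The first step is a truncated problem. Extend $L(r)$ from a fixed neighborhood of the origin to a smooth family of symmetric differential operators on a torus in $y$. Let $\Pi_s$ be the projection onto the Fourier modes $|\xi|\le s$. Put $\mathsf L=\Pi_{4R}L\Pi_{4R}$ and $a^\flat=\Pi_{2R}a$, so that $a-a^\flat=O(R^{-\infty})$ in $C^\infty$. Define $w^0(z)$, with values in the range of $\Pi_{4R}$, by
\[
\p_r^2w^0=(\mathsf L-z^2)w^0,\qquad w^0|_{r=T}=0,\qquad\p_rw^0|_{r=T}=-a^\flat .
\]
It is an even entire function of $z$.

\begin{lemma}\label{L.trunc}
If $C_0$ is large and $r_0$ is small, the following holds on $D\cap\{r\le T\}$.
\begin{enumerate}
\item Each derivative of $w^0$ in $(r,y)$ is bounded by $C(R\seq z)^Ce^{\tau\re\kappa}$.
\item The function $e^{-\tau\kappa}(P-z^2)w^0$ is negligible in $C^1$ and vanishes at $r=T$.
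\item If $\re\zeta\ge\Lambda^2$, then
$\|2\zeta e^{-\zeta\tau}w^0(i\zeta)-(1-e^{-2\zeta\tau})a^\flat\|_{H^2_y}\le CR^4/|\zeta|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $m=C_1R$ with $\|\mathsf L\|+\|\dot{\mathsf L}\|\le m^2$, and take $C_0\ge7C_1$. For $N\ge0$, let $\delta=N\log R/R$, and let $W$ be the Fourier multiplier $e^{\delta|\xi|}$. The matrix entries of $\mathsf L$ are bounded by $R^2c(\xi-\xi')$ with $c$ rapidly decreasing. By Schur's test, $\mathsf B=W\mathsf LW^{-1}-\mathsf L$ satisfies
\[
\|\mathsf B\|\le R^2\sum_{|\xi|\le8R}\delta|\xi|e^{\delta|\xi|}c(\xi)\le C\delta R^2,\qquad R\ge R(N),
\]
with $C$ independent of $N$. Here we used $e^{\delta|\xi|}\le2$ for $|\xi|\le\sqrt R$, and $e^{\delta|\xi|}\le R^{8N}$ in the other terms.

The function $u=Ww^0$ solves $u''=(\mathsf L+\mathsf B-z^2)u$. We claim that
\begin{equation}\label{energy}
(R+|z|)\|u\|+\|u'\|\le Ce^{\tau\re\kappa}R^{C_2N\tau}\|Wa^\flat\|,
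\end{equation}
with $C_2$ independent of $N$. If $|z|\le2m$, Gronwall's lemma for $m\|u\|+\|u'\|$ gives the growth factor $e^{6m\tau}$, and $6m\le\re\kappa$.

If $|z|>2m$, let $\mathsf S=iz(1-\mathsf L/z^2)^{1/2}$, defined by its power series. This operator is normal, $\|\mathsf S^{-1}\|\le C/|z|$ and $\|\dot{\mathsf S}\|\le Cm$. The real parts of its eigenvalues have modulus at most $\re\kappa$, because $\re\sqrt{s-z^2}$ is nondecreasing in $s\in\R$. The functions $u_\pm=u'\pm\mathsf Su$ satisfy
\[
u_\pm'=\pm\mathsf Su_\pm+\tfrac12(\mathsf B\pm\dot{\mathsf S})\mathsf S^{-1}(u_+-u_-),
\]
and the last operator has norm at most $C+CN\log R$. Gronwall's lemma gives \eqref{energy}.

Taking $N=0$ proves (1). Next, $\|Wa^\flat\|\le R^{2N}$, while $W\ge R^{3N}$ on the modes $|\xi|>3R$. If $4C_2r_0\le1$, then \eqref{energy} bounds $(1-\Pi_{3R})w^0$ and its $r$-derivative by $CR^{-N/2}e^{\tau\re\kappa}$. Moreover $(P-z^2)w^0=(1-\Pi_{4R})Lw^0$, and $(1-\Pi_{4R})L\Pi_{3R}=O(R^{-\infty})$ from $L^2$ to $C^\infty$, together with its $r$-derivative. This proves (2).

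Finally, $\re\kappa\le\re\zeta+1$ in (3). The estimate follows from \eqref{energy} with $N=0$ and Duhamel's formula
\[
w^0(i\zeta)=\frac{\sinh\zeta\tau}\zeta a^\flat+\int_r^T\frac{\sinh\zeta(r'-r)}\zeta\,\mathsf L(r')w^0(i\zeta,r')\,dr'.\qedhere
\]
\end{proof}

The error in (2) may be exponentially large for real $|z|<\Lambda$. The next lemma removes it without losing holomorphy or changing the weight.

\begin{lemma}\label{L.inv}
For $\re\kappa>0$, the operator $P-\Lambda^2+2\kappa\p_r$ has a right inverse $\mathcal R(\kappa)$ on $L^2(D)$ which is holomorphic in $\kappa$ and has norm at most $(\re\kappa)^{-1/2}$.
\end{lemma}

\begin{proof}
Put $Q=P-\Lambda^2$, and consider on $H^2_0(D)$ the form
\[
\mathfrak b_\kappa(\varphi,\varphi')=\kappa^{-1}\seq{Q\varphi,Q\varphi'}-2\seq{Q\varphi,\p_r\varphi'} .
\]
Since $Q$ is symmetric and $[\p_r,Q]=\dot L$, \eqref{conv} gives
\[
\re\mathfrak b_\kappa(\varphi,\varphi)=\re(\kappa^{-1})\|Q\varphi\|^2+\seq{\dot L\varphi,\varphi}\ge\re(\kappa^{-1})\|Q\varphi\|^2+\|\varphi\|^2 .
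\]
As $Q$ is elliptic, the form is coercive. For $F\in L^2(D)$, the Lax--Milgram theorem gives a unique $\varphi$ with $\mathfrak b_\kappa(\varphi,\cdot)=\kappa^{-1}\seq{F,\cdot}$, and $\varphi$ depends holomorphically on $\kappa$. Then $v=\mathcal R(\kappa)F:=Q\varphi$ solves $(Q+2\kappa\p_r)v=F$. The norm bound follows from
\[
\re(\kappa^{-1})\|v\|^2+\|\varphi\|^2\le|\kappa|^{-1}\|F\|\,\|\varphi\| .\qedhere
\]
\end{proof}

\begin{proposition}\label{P.w}
Let $D'=\{-r_0/2\le r\le T,\ |y|\le r_0/2\}$. There is an even entire function $z\mapsto w(z)\in C^2(D')$ such that
\[
(P-z^2)w\qquad\text{and}\qquad e^{-\tau\re\kappa}\p^\beta_{r,y}(w-w^0),\quad|\beta|\le2,
\]
are negligible, uniformly on $D'$.
\end{proposition}

\begin{proof}
We use the variable $\lambda=z^2$. For $\lambda\notin[\Lambda^2,\infty)$, put
\[
F=-\mathbf 1_{r<T}\,e^{-\tau\kappa}(P-\lambda)w^0,\qquad w^1=e^{\tau\kappa}\mathcal R(\kappa)F .
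\]
Since $e^{-\tau\kappa}(P-\lambda)e^{\tau\kappa}=P-\Lambda^2+2\kappa\p_r$, we have $(P-\lambda)(w^0+w^1)=0$ on $D'$. By Lemma \ref{L.trunc}, $F$ is negligible in the Lipschitz norm. Interior elliptic estimates on balls of radius $(\Lambda+|\kappa|)^{-1}$ show that $\mathcal R(\kappa)F$ is holomorphic with values in $C^2(D')$, and negligible in that space when $\re\kappa\ge1$.

Let $\Theta(\lambda)$ be a fixed smooth function of $\re\kappa$, equal to $0$ for $\re\kappa\le1$ and to $1$ for $\re\kappa\ge2$. On the support of $\bar\p\Theta$ we have $|\lambda|\ge1$, and both $\bar\p\Theta$ and $e^{\tau\kappa}$ are bounded. Thus $w^1\bar\p\Theta$ is negligible in $C^2(D')$, with no exponential factor. For a fixed large integer $s$, the same is true of
\[
e(\lambda)=\frac{\lambda^s}\pi\int_{\mathbb C}\frac{(w^1\bar\p\Theta)(\lambda')}{(\lambda')^s(\lambda-\lambda')}\,d^2\lambda' ,
\]
and $\bar\p e=w^1\bar\p\Theta$. Hence $w=w^0+\Theta w^1-e$ is entire in $\lambda$, and $w-w^0$ obeys the required bounds. Finally,
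\[
(P-\lambda)w=(1-\Theta)(P-\lambda)w^0-(P-\lambda)e
\]
is negligible, because $\re\kappa\le2$ where $\Theta\ne1$.
\end{proof}

\subsection{Representation formula}
Let $w_j$ be the function just constructed for $P_j$, $j=1,2$. Fix a real $\chi\in C_c^\infty(\{|y|<3\eps\})$ equal to $1$ for $|y|\le2\eps$, and set
\[
u_{\ell j}(z)=(L_\ell\chi-\chi L_j)w_j(z),\qquad c_{\ell,k}=\seq{\phi_{\ell,k}|_{r=T},a}.
\]
Apply Green's formula for $P_\ell$ on $\Omega$ to $\phi_{\ell,k}$ and $\chi w_j(z_{\ell,k})$. The Cauchy data of $w_j$ at $r=T$ are $(0,-a)$ up to negligible terms, so
\begin{equation}\label{green}
d^j_{\ell,k}:=\seq{\Cd\phi_{\ell,k},f_j(z_{\ell,k})}=c_{\ell,k}-\int_\Omega\phi_{\ell,k}\,\overline{u_{\ell j}(z_{\ell,k})}+\text{negligible}.
\end{equation}
Here
\[
f_j=(\det g^S)^{1/2}\big((\p_\nu+iA_\ell(\nu))\tilde w,\,-\tilde w\big)\quad\text{on }S\cap\overline\Omega,
\]
and $f_j=0$ elsewhere, where $\tilde w$ is the function on $M_\ell$ represented by $\chi w_j$. In case (B) we replace the first component by zero, which does not change $d^j_{\ell,k}$.

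The function $f_j$ does not depend on $\ell$. In case (B) this follows from $g_\ell^\top=g^S-d\gamma^2$ and $\vartheta_\ell=0$ on $S$. In case (I) it holds because all the coefficients agree on $\{r\le\gamma(y)\}$. Both $f_j$ and $u_{\ell j}$ are even and entire in $z$, and
\begin{equation}\label{type}
|f_j(z)|+|u_{\ell j}(z)|\le C(R\seq z)^Ce^{\eta\re\kappa}.
\end{equation}

Put $\sigma=R^{10}$. Fix $\tilde\chi\in C_c^\infty(S)$ equal to $1$ for $|y|\le3\eps$, and an even $\beta\in C_c^\infty(\{|\xi|<1/3\})$ equal to $1$ for $|\xi|\le1/4$.

\begin{lemma}\label{L.high}
Uniformly for real $z$ with $\Lambda\le|z|\le\sigma^2$,
\[
\|u_{jj}(z)\|_{L^2(\Omega)}+\|f_j(z)-\tilde\chi\beta(D_y/z)\tilde\chi f_j(z)\|_{L^2(S)}=O(R^{-\infty}).
\]
\end{lemma}

\begin{proof}
In this range $w_j-w_j^0=O(R^{-\infty})$ in $C^2$, so we may replace $w_j$ by $w_j^0$. Along any sequence of admissible $(R,z,a)$ with $R\to\infty$, use $1/|z|$ as semiclassical parameter. Then $O(R^{-\infty})$ and $O(|z|^{-\infty})$ have the same meaning. The family $v=\mathbf 1_{r<T}w_j^0$ is polynomially bounded, and
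\[
(P_j-z^2)v=-a(y)\delta(r-T)+O(R^{-\infty})\quad\text{in }H^{-1}(D).
\]
Its semiclassical wave front set lies in $\{|\xi_y|\le1/10\}$, because $4R/|z|\le1/10$. Away from $\{T\}\times\overline U$, this set also lies in the unit cosphere bundle and is invariant under the geodesic flow. Along a geodesic contained in it, $|\dot y|\le|\dot r|/5$. Such a geodesic, followed in the direction of increasing $r$, must reach $\{T\}\times\overline U$, since $v=0$ for $r>T$. Near $\overline\Omega$, the wave front set therefore lies over
\[
\mathcal T=\{r\le T,\ \dist(y,U)\le\tau/5\}.
\]
By interpolation with Lemma \ref{L.trunc}(1), $w_j^0=O(R^{-\infty})$ in $C^1$ on $\overline\Omega$ away from $\mathcal T$. The support of $d\chi$ does not meet $\mathcal T\cap\overline\Omega$, which gives the bound for $u_{jj}=[L_j,\chi]w_j$.

Moreover, $\mathcal T\cap S\cap\overline\Omega$ is a compact subset of $\{r<T\}$. Near it, the traces on $S$ of $w_j^0$ and of its derivatives have semiclassical frequencies $\xi_y+\xi_r\nabla\gamma$. These have length at most $1/10+6b_0\eps$, which is less than $1/4$ for small $\eps$. This gives the bound for $f_j$.
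\end{proof}

\begin{proposition}\label{P.rep}
For $\ell,j\in\{1,2\}$,
\[
J_{\ell j}:=\sum_ke^{-\lambda_{\ell,k}/\sigma^2}\,\overline{c_{\ell,k}}\,d^j_{\ell,k}
=\frac\sigma{2\sqrt\pi}-\frac14\int_\Omega a\,\overline{(L_\ell-L_j)a}\,dr\,dy+O(R^{-1}).
\]
\end{proposition}

\begin{proof}
Let $v_\ell\in H^{-1}(M_\ell)$ be represented by $a(y)\delta(r-T)$. For $\re\zeta=\sigma$, put
\[
G=(H_\ell+\zeta^2)^{-1}v_\ell=\sum_k\frac{\overline{c_{\ell,k}}\,\phi_{\ell,k}}{\lambda_{\ell,k}+\zeta^2},\qquad u^*(z)=\overline{u_{\ell j}(\bar z)} .
\]
If $m$ is even, entire and rapidly decreasing in horizontal strips, the residue theorem gives
\[
m(z)=\frac1{2\pi i}\int_{\re\zeta=\sigma}\frac{2\zeta\,m(i\zeta)}{z^2+\zeta^2}\,d\zeta,\qquad z\in\R .
\]
Together with \eqref{green}, this yields
\begin{equation}\label{contour}
J_{\ell j}=\frac1{2\pi i}\int_{\re\zeta=\sigma}e^{\zeta^2/\sigma^2}\Big(\seq{G|_{r=T},a}-\int_\Omega G\,u^*(i\zeta)\Big)2\zeta\,d\zeta+O(R^{-\infty}).
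\end{equation}

We approximate $G$ by
\[
G_0=\frac{e^{-\zeta|\tau|}}{2\zeta}\,a(y)\,\chi_1(r)\,\chi_2\big(|\zeta|(r-\gamma(y))\big).
\]
Here $\chi_1=1$ for $r\le2\eps^2$ and $\chi_1=0$ for $r\ge3\eps^2$, while $\chi_2=0$ on $(-\infty,1/2]$ and $\chi_2=1$ on $[1,\infty)$. Then $(P_\ell+\zeta^2)G_0=v_\ell+F_1+F_2$, where $F_2$ collects the terms in which $\chi_2$ is differentiated. These are supported in a layer of width $1/|\zeta|$ along $S$. Direct calculation gives, for some $c>0$,
\begin{align*}
\|e^{(\sigma-1)\tau}F_1\|&\le CR^2\sigma^{-1},&\|F_1\|&\le CR^2\sigma^{-3/2},\\
\|e^{\sigma(T-\gamma)}F_2\|&\le C|\zeta|^{1/2},&\|F_2\|&\le C|\zeta|^{1/2}e^{-c\sigma}.
\end{align*}
For small $\eps$, the functions $\tau$ and $T-\gamma$ have Lipschitz constants at most $1$ and $1/2$ on $\Omega\cup\operatorname{supp}G_0$, for the distance of $M_\ell$. Extend them to $M_\ell$ with the same constants. Apply Lemma \ref{L.ag} to $F_1$ with $\delta=1$, and to $F_2$ with $\delta=\sigma/2$. Since $\tau\le T-\gamma$ on $\Omega$, we find
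\[
\|2\zeta e^{\zeta\tau}G-a\|_{L^2(\Omega)}\le CR^2|\zeta|^{1/2}\sigma^{-1}.
\]
The same lemma with $\varphi=0$, followed by the trace theorem, gives
\[
\seq{G|_{r=T},a}=\frac1{2\zeta}+O(R^2|\zeta|^{1/2}\sigma^{-3}).
\]
By Lemma \ref{L.trunc}(3) and Proposition \ref{P.w},
\[
\big\|2\zeta e^{-\zeta\tau}u^*(i\zeta)-\overline{(L_\ell-L_j)a}\big\|_{L^2(\Omega)}\le CR^4\sigma^{-1/2}+\text{negligible}.
\]
Insert these three estimates in \eqref{contour}. The errors contribute $O(R^4\sigma^{-1/2})=O(R^{-1})$. The main terms are given by
\[
\frac1{2\pi i}\int_{\re\zeta=\sigma}e^{\zeta^2/\sigma^2}d\zeta=\frac\sigma{2\sqrt\pi},\qquad
\frac1{2\pi i}\int_{\re\zeta=\sigma}e^{\zeta^2/\sigma^2}\frac{d\zeta}{2\zeta}=\frac14 .\qedhere
\]
\end{proof}

\section{Proof of the main result}

\subsection{Comparison of the spectral sums}

\begin{proposition}\label{P.comp}
If $\eps$ is small enough, there is $C_*>0$ with the following property. Put $\mu=C_*\Lambda$, and suppose that $c_{\ell,k}=0$ for all missing pairs with $z_{\ell,k}\le\mu$. Then
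\[
J_{12}=\overline{J_{21}}+O(R^{-\infty}).
\]
\end{proposition}

\begin{proof}
Let $\theta$ be given by Lemma \ref{L.hol}. Define $b$ by $3(1+9b_0)/b=\theta/1000$, and take $\eps$ so small that the lemma applies to $P_1-\p_s^2$ and $P_2-\p_s^2$, with this $b$ and our $\eta$. Then choose $C_*$ so that
\begin{equation}\label{cstar}
30\exp(-\theta\eps^2C_*/400)<1 .
\end{equation}

\emph{Step 1: a frequency filter.} Let $p=\lceil\Lambda\rceil$ and
\[
h(z)=1-e^{-z^2/\mu}\sum_{l<p}\frac{(z^2/\mu)^l}{l!}=\int_0^{z^2/\mu}\frac{t^{p-1}e^{-t}}{(p-1)!}\,dt .
\]
On the real line $0\le h\le1$, and $h\le(e/C_*)^\Lambda$ on $[-\Lambda,\Lambda]$. By \eqref{type}, $hf_j$ and $hu_{jj}$ are exponentially small in $R$ on $[-\Lambda,\Lambda]$ and polynomially bounded on $\R$.

Since $\sum_{l<p}t^l/l!\le4^pe^{t/4}$ for $t\ge0$, we also have
\[
|1-h(z)|\le4^p\exp\frac{-3(\re z)^2+5(\im z)^2}{4\mu}.
\]
Hence, for large $R$, the product $m$ of $f_j$ or $u_{jj}$ with either $(1-h)e^{-z^2/(2\sigma^2)}$ or $(1-h^2)e^{-z^2/\sigma^2}$ satisfies
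\begin{equation}\label{class}
|m(z)|\le30^\Lambda\exp\Big(-\frac{(\re z)^2}{2\mu}+\frac{4(\im z)^2}\mu+\eta|\im z|\Big).
\end{equation}

Let $m$ be any entire function satisfying \eqref{class}. For $|s|\le1$, let $\check m_s(t)$ be the inverse Fourier transform of $m(z)\cosh(sz)$. For $|t|\ge\eta$, moving the contour to $|\im z|=\mu(|t|-\eta)/8$ gains the factor $\exp(-\mu(|t|-\eta)^2/16)$. Fix an even $\rho\in C_c^\infty(-3\eps/4,3\eps/4)$ equal to $1$ on $[-\eps/2,\eps/2]$. Since $\eta\le\eps/4$, every Schwartz seminorm of $(1-\rho)\check m_s$, and of its $s$-derivative, is at most
\begin{equation}\label{tail}
C\mu^C30^\Lambda\exp(\mu s^2-\mu\eps^2/256).
\end{equation}

We split $J_{\ell j}=J_{\ell j}^{\rm lo}+J_{\ell j}^{\rm hi}$ by inserting $1-h^2$ and $h^2$, evaluated at $z_{\ell,k}$.

\emph{Step 2: low frequencies.} The missing pairs contribute $O(R^{-\infty})$ to $J_{12}^{\rm lo}$, because only those with $z_{1,k}>\mu$ occur. For common $k$, write $z_k=z_{1,k}=z_{2,k}$ and note that $d^2_{1,k}=d^2_{2,k}$. By \eqref{green},
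\begin{equation}\label{low}
J_{12}^{\rm lo}=\sum_{k\text{ common}}(1-h(z_k)^2)e^{-z_k^2/\sigma^2}\,\overline{c_{1,k}}\,c_{2,k}-\int_\Omega Y_{x'}(0,x')\,dx'+O(R^{-\infty}).
\end{equation}
Here, for a fixed point $x'=(r',y')\in\Omega$,
\begin{gather*}
Y_{x'}(s,x)=\sum_{k\text{ common}}\overline{c_{1,k}}\,m(z_k)\cosh(sz_k)\,\phi_{2,k}(x),\\
m(z)=(1-h(z)^2)e^{-z^2/\sigma^2}\,\overline{u_{22}(\bar z,x')} .
\end{gather*}
We show that $Y_{x'}(0,x')$ is exponentially small, uniformly in $x'$. We may assume $|y'|\ge2\eps$, since otherwise $m=0$.

The function $Y=Y_{x'}$ solves $(P_2-\p_s^2)Y=0$. Consider the lens $Z$ in the variables $X=(s,y)$ and $X_0=r-\gamma(y)$, with $X'=(0,y')$. On $Z$ we have $s^2+|y-y'|^2\le\theta\eps^2/1000$. By \eqref{class},
\[
\|Y\|_{C^1(Z)}\le C\mu^C30^\Lambda e^{\mu\theta\eps^2/1000}.
\]

The common eigenfunctions have equal Cauchy data. Therefore $\Cd Y(s,\cdot)$ equals
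\begin{equation}\label{wave}
\Cd\int\check m_s(t)\cos(t\sqrt{H_1})v_1\,dt ,
\end{equation}
minus the terms of the missing pairs with $z_{1,k}>\mu$. These terms add up to at most $C\mu^C30^\Lambda e^{\mu s^2-\mu/4}$ in $C^1$.

On the base $Z\cap\{X_0=0\}$ we have $|y|\ge1.9\eps$, so the distance in $M_1$ to the support of $v_1$ exceeds $3\eps/4$. By finite speed of propagation, we may replace $\check m_s$ by $(1-\rho)\check m_s$ in \eqref{wave} there. Thus \eqref{tail} bounds $|Y|+|\nabla Y|$ on the base. Lemma \ref{L.hol} now gives
\[
|Y(0,x')|\le C\mu^C30^\Lambda e^{\mu\theta\eps^2(1/1000-1/256)}\le C\mu^C30^\Lambda e^{-\mu\theta\eps^2/400},
\]
which is $O(R^{-\infty})$ by \eqref{cstar}.

Exchanging the two operators conjugates the first sum in \eqref{low}. Hence $J_{12}^{\rm lo}=\overline{J_{21}^{\rm lo}}+O(R^{-\infty})$.

\emph{Step 3: high frequencies.} In $J_{\ell j}^{\rm hi}$ we may replace $c_{\ell,k}$ by $d^\ell_{\ell,k}$, with an error $O(R^{-\infty})$. This follows from \eqref{green}, using Step 1 for $z_{\ell,k}\le\Lambda$, Lemma \ref{L.high} for $\Lambda\le z_{\ell,k}\le\sigma^2$, and the Gaussian factor beyond $\sigma^2$. Define the even functions $F_j(t)$ by
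\[
\hat F_j(z)=h(z)e^{-z^2/(2\sigma^2)}f_j(z).
\]
Then
\[
J_{12}^{\rm hi}-\overline{J_{21}^{\rm hi}}=\seq{(\K_1-\K_2)F_1,F_2}+O(R^{-\infty}).
\]

Write $h=1-(1-h)$. This expresses $\hat F_j$ as a difference of two functions satisfying \eqref{class}, the first with $2\sigma^2$ in place of $\mu$. By \eqref{tail}, $(1-\rho)F_j=O(R^{-\infty})$ in the Schwartz space of $L^2(S)^2$-valued functions. By the bounds on the real line in Step 1, each Schwartz seminorm of $\rho F_j$ is bounded by a power of $R$, and
\begin{equation}\label{neg}
\|F_1\|_{H^{-N}(\R;L^2)}\le C_NR^{C-N}\quad\text{for all }N .
\end{equation}

Let $\beta_0$ be smooth, zero near $0$ and equal to $1$ outside $[-1,1]$. Put
\[
\Psi=\rho\tilde\chi\,\beta(D_y/D_t)\beta_0(D_t)\,\tilde\chi\rho .
\]
Lemma \ref{L.high} and the preceding bounds give $F_1=\Psi F_1+O(R^{-\infty})$ in the same Schwartz space. Consequently
\[
\seq{(\K_1-\K_2)F_1,F_2}=\seq{\rho\tilde\chi(\K_1-\K_2)\Psi F_1,F_2}+O(R^{-\infty}).
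\]
The operator on the right is independent of $R$, and by Lemma \ref{L.smooth} it has a smooth compactly supported kernel. By \eqref{neg}, the right side is $O(R^{-\infty})$.
\end{proof}

\subsection{Local uniqueness}
A \emph{match} is a pair $(\Phi,\alpha)$ with the following properties. The map $\Phi$ is an isometry between open subsets of the interiors of $M_1$ and $M_2$, and $\alpha$ is a smooth function of modulus one on its domain. The map $u\mapsto\alpha\,(u\circ\Phi)$ intertwines the differential operators $H_2$ and $H_1$, and it sends $\phi_{2,k}$ to $\phi_{1,k}$ for every common $k$.

\begin{proposition}\label{P.loc}
In case (I), there is a match on a neighborhood of the origin of $S$. In case (B), there is a match on the interior part of such a neighborhood, and it extends smoothly to $S$ with $\Phi=\mathrm{id}$ and $\alpha=1$ there.
\end{proposition}

\begin{proof}
On $\{|y|<\eps,\ \gamma(y)<T\}$, let $B_T$ be the differential operator obtained by integrating the coefficients of $L_1-L_2$ over $\gamma(y)<r<T$. Suppose that $B_T+B_T^*\ne0$. Its order is nonnegative, so \eqref{gard} provides balls $U,V$ as in Section 4 such that $|\re\seq{B_Ta,a}|\ge c>0$ for all large $R$ and all unit vectors $a\in E_R$.

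Since $\mu=C_*C_0R$, \eqref{count} gives arbitrarily large $R$ and unit vectors $a\in E_R$ satisfying the hypothesis of Proposition \ref{P.comp}. For these, Propositions \ref{P.rep} and \ref{P.comp} yield
\[
\tfrac12\re\seq{B_Ta,a}=\re(J_{21}-J_{12})+O(R^{-1})=O(R^{-1}),
\]
a contradiction. Thus $B_T+B_T^*=0$.

Differentiate this identity in $T$. As $L_1-L_2$ is symmetric, we obtain $L_1=L_2$ on the far side, for $|y|<\eps$ and $|r|<\eps^2$. In case (I), the equality holds on the other side by assumption. The principal symbols give $g_1^\top=g_2^\top$. We take for $\Phi$ the identity in the coordinates $(r,y)$, and $\alpha=e^{i(\vartheta_2-\vartheta_1)}$. The common eigenfunctions now solve the same elliptic equation and have the same Cauchy data on $S$. They agree by unique continuation.
\end{proof}

\subsection{End of the proof of Theorem \ref{t1}}
By Lemma \ref{L.sep}, two matches agree on the intersection of their domains, and their inverses agree on the intersection of their ranges. The union of all matches is therefore a match $(\Phi,\alpha)$, with $\Phi:\mathcal O_1\to\mathcal O_2$ bijective. It is nonempty by case (B).

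Embed each $M_\ell$ in a closed Riemannian manifold. Let $s_0>0$ be smaller than the two injectivity radii and than the widths of normal collars of the two boundaries. Put $\delta_\ell=\min(s_0,\dist(\cdot,\p M_\ell))$.

We first show that, for $x\in\mathcal O_1$,
\begin{equation}\label{ball}
B(x,s)\subset\mathcal O_1,\qquad s=\min\big(\delta_1(x),\delta_2(\Phi(x))\big).
\end{equation}
Otherwise, let $s'<s$ be the largest radius with $B(x,s')\subset\mathcal O_1$. On this ball
\[
\Phi=\exp_{\Phi(x)}\circ\,d\Phi_x\circ\exp_x^{-1},\qquad d\alpha=i\alpha(\Phi^*A_2-A_1).
\]
Hence $\Phi$ and $\alpha$ extend smoothly to the closed ball. Near any point of its boundary we can make $\alpha=1$ by a gauge transformation, and we are then in case (I). By Proposition \ref{P.loc}, that point belongs to $\mathcal O_1$. This contradicts the maximality of $s'$.

Next we show that $\delta_1(x)=\delta_2(\Phi(x))$. By symmetry, it suffices to exclude $s=\delta_2(\Phi(x))<\delta_1(x)$. Let $S_2$ be a small piece of the hypersurface $\{\delta_2=s\}$ through $\Phi(x)$, and let $S_1=\Phi^{-1}(S_2)$. Flow $S_2$ along its normal geodesics toward $\p M_2$, and flow $S_1$ along the corresponding geodesics. By \eqref{ball}, $\Phi$ intertwines the two flows for times $t<s$. The two flows therefore induce the same metric on $S_1$ for $t<s$, and by continuity for $t=s$.

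At time $s$, the flow of $S_2$ is a diffeomorphism onto a piece of $\p M_2$. So the flow of $S_1$ is an immersion into the interior of $M_1$. All the common eigenfunctions of $H_1$ vanish on its image, by the Dirichlet condition for $H_2$. This contradicts Lemma \ref{L.sep}.

It follows that $B(x,\delta_1(x))\subset\mathcal O_1$ for all $x\in\mathcal O_1$. Thus $\mathcal O_1$ is closed in the connected interior of $M_1$, and so it is the whole interior. The same holds for $\mathcal O_2$.

Since $\Phi$ preserves the distance to the boundary in the collars, it has the form $(y,t)\mapsto(\Phi_0(y),t)$ in boundary normal coordinates. It therefore extends to an isometry $M_1\to M_2$. The function $\alpha$ extends smoothly by its differential equation. Near each point of $\Gamma$, the pair $(\Phi,\alpha)$ coincides with the match of case (B). Hence $\Phi|_\Gamma=\mathrm{id}$ and $\alpha|_\Gamma=1$, and Theorem \ref{t1} is proved.\qed

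\section{Optimality and extension to asymptotic data}

\subsection{Proof of Theorem \ref{t2}}
Let $M=[0,L]\times\mathbb T^{n-1}$, where $\mathbb T=\R/2\pi\mathbb Z$. Let $e_l(r)=\sqrt{2/L}\sin(\pi lr/L)$, and put
\[
\Theta(r)=1+\int_0^re_1^2,\qquad q_1=0,\qquad q_2=-2(\log\Theta)''\not\equiv0 .
\]
This is the classical change of one norming constant \cite{GL,PT}. The Dirichlet operator $-\p_r^2+q_2$ has the eigenvalues $(\pi l/L)^2$, with the orthonormal eigenbasis
\[
\tilde e_1=\frac{\sqrt2\,e_1}\Theta,\qquad\tilde e_l=e_l-\frac{e_1}\Theta\int_0^re_1e_l,\quad l\ge2 .
\]
For $l\ge2$, both $e_1$ and $\int_0^re_1e_l$ vanish at the two endpoints, so $\tilde e_l'=e_l'$ there.

Multiply these functions by the normalized characters $e^{im\cdot y}$ of the torus, and enumerate the two bases in the same way. The data on $\p M$ then differ only for $l=1$. Below the level $\mu^2$ there are asymptotically $c_n\mu^{n-1}$ such eigenvalues, out of $c_n'L\mu^n$ in all. The limit in Theorem \ref{t2} is thus $c_n(c_n'L)^{-(1-1/n)}$, which is less than $\eps$ for large $L$.\qed

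\subsection{Proof of Theorem \ref{t3}}
We use two classical facts about an increasing function $\omega\ge0$ and the bound $\hat f(x)=O(e^{-\omega(|x|)})$. If $\int_1^\infty\omega(t)t^{-2}dt=\infty$, a function $f\in L^2(\R)$ that obeys this bound and vanishes on an interval is zero \cite{Le1}. If the integral is finite, every interval supports a nonzero real function that obeys the bound \cite{In}.

\emph{Proof of (1).} Let $f,f'\in C_c^\infty(\Gamma)$ have disjoint supports. Using one fixed smooth measure on $\Gamma$, put
\[
b_{\ell,k}=\seq{f,\psi_{\ell,k}}\seq{\psi_{\ell,k},f'},\qquad
F(t)=\sum_k\big(b_{1,k}\cos tz_{1,k}-b_{2,k}\cos tz_{2,k}\big).
\]
By finite speed of propagation in each manifold, $F=0$ near $t=0$. By \eqref{rate}, the Fourier transform of $e^{-t^2/4}F(t)$ is bounded by
\[
C\sum_kk^Ce^{-\omega(k^{1/n})}e^{-(|x|-z_{1,k})^2/2}\le C'e^{-c\,\omega(|x|)} .
\]
Hence $F=0$. For every $\lambda$, the kernels
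\[
\sum_{\lambda_{\ell,k}=\lambda}\psi_{\ell,k}(y)\overline{\psi_{\ell,k}(y')},\qquad\ell=1,2,
\]
therefore agree for $y\ne y'$. Since $n\ge2$, they agree everywhere on $\Gamma\times\Gamma$ by continuity. The traces in each sum are linearly independent, by unique continuation. So the multiplicities agree, and a unitary change of basis in each eigenspace makes all the data equal. Theorem \ref{t1} applies.

\emph{Proof of (2).} Let $M=[-3,3]\times\mathbb T^{n-1}$ and $g=dr^2+V(r)^{-1}dy^2$. Here $V>0$ is smooth and even, with $V=1$ for $|r|\le1$ and $V=4$ for $|r|\ge2$. For a large constant $N$, choose a real $q\in C_c^\infty(0,1)$, $q\ne0$, with $\hat q(s)=O(e^{-(N+1)\omega(|s|)})$. Put $q_1(r)=q(r)$ and $q_2(r)=q(-r)$.

The first operator has an eigenbasis proportional to the functions $V^{(n-1)/4}u(r)e^{im\cdot y}$, where $u$ is real and
\[
-u''+(|m|^2V+W+q)u=\lambda u,\qquad u(\pm3)=0,\qquad\int_{-3}^3u^2=1 .
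\]
The function $W$ is even and supported in $1\le|r|\le2$. The functions $\pm u(-r)$ give an eigenbasis of the second operator, with the same eigenvalues. With the better choice of each sign, it suffices to show that
\begin{equation}\label{ends}
\big||u'(3)|-|u'(-3)|\big|\le Ce^{-\omega(k^{1/n})}
\end{equation}
when $\lambda=\lambda_{1,k}$ is large.

Suppose first that $\lambda\le2|m|^2$. On $2\le|r|\le3$, the function $u$ is a multiple of $\sinh(\varkappa(3-|r|))$ on each side, with $\varkappa^2=4|m|^2-\lambda\ge\lambda$. The normalization gives $|u'(\pm3)|\le Ce^{-\sqrt\lambda/2}$. This implies \eqref{ends}, because $\omega(t)=o(t)$.

Suppose now that $\lambda>2|m|^2$, and let $\xi=(\lambda-|m|^2)^{1/2}\ge\sqrt{\lambda/2}$. Let $v$ solve $-v''+qv=\xi^2v$ with $v=e^{i\xi r}$ for $r\le0$. For $r\ge1$,
\[
v=\mathsf ae^{i\xi r}+\mathsf be^{-i\xi r},\qquad|\mathsf a|^2=1+|\mathsf b|^2,\qquad|\mathsf b|=\frac{|\widehat{qv}(-\xi)|}{2\xi}.
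\]
The function $\varphi=qv$ solves
\[
\varphi=qe^{i\xi r}+q\,(S_\xi*\varphi),\qquad S_\xi(r)=\mathbf 1_{[0,1]}(r)\frac{\sin\xi r}\xi .
\]
Use the norm $\sup_se^{N\omega(|s-\xi|)}|\hat\varphi(s)|$. Convolution with $S_\xi$ has norm at most $1/\xi$. Multiplication by $q$ is bounded uniformly in $\xi$, because $\omega$ is subadditive. For large $\xi$, the Neumann series therefore gives $|\mathsf b|\le Ce^{-N\omega(2\xi)}$.

On $[-1,1]$ we have $u=\re(cv)$ for some $c\ne0$. Outside this interval the equation for $u$ is symmetric under $r\mapsto-r$. Comparing $u'^2+\xi^2u^2$ at $r=1$ and at $r=-1$, we find
\[
\frac{|u'(3)|}{|u'(-3)|}=\frac{|c\mathsf a+\overline{c\mathsf b}|}{|c|}=1+O\big(e^{-N\omega(2\xi)}\big).
\]
The quantities $u'(\pm3)$ are polynomially bounded in $k$. Moreover $k^{1/n}\le C\xi$ for large $k$, with $C$ depending only on $g$. By concavity of $\omega$, \eqref{ends} follows if $N$ was chosen large enough.\qed

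\end{document}
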